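# Optimal spectral windows for semi-classical Szegő asymptotics on CR manifolds of arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Box_k$ be the Kohn Laplacian with values in the $k$-th power of a CR line bundle. Hsiao and Yang proved that, on functions, the rescaled projector $1_{[0,\lambda_k]}(\Box_k)$ converges to the Szegő projector of the Heisenberg model when $k^{3/4+\delta}\le\lambda_k=o(k)$. We determine exactly which sequences $\lambda_k$ have this property, in every codimension and every form degree. The condition is $k^{-O(1)}\le\lambda_k=o(k)$ for the class of smooth CR manifolds, and $e^{-o(k)}\le\lambda_k=o(k)$ for the locally embeddable ones. We also prove a full asymptotic expansion on suitable test forms, and $C^\infty$ convergence under condition $Y(q)$.

## 1. Introduction

Let $X$ be a smooth CR manifold of dimension $2n+m$ and CR codimension $m$, with $n,m\ge1$. It need not be compact, and its Levi form is arbitrary. Fix a Hermitian metric on $T^{0,1}X$, a smooth positive density $d\mathrm{vol}$, and a Hermitian line bundle $L$ with CR transition functions.

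Let $\mathcal H_k$ be the space of $L^2$ $(0,\bullet)$-forms with values in $L^k$, and let $\bar\partial_k$ be the maximal closed extension of $\bar\partial_b$ on it. Then $\mathcal D_k=\bar\partial_k+\bar\partial_k^*$ is self-adjoint, and $\Box_k=\mathcal D_k^2$ is the Gaffney extension of the Kohn Laplacian. Put $\Pi_{k,\lambda}=1_{[0,\lambda]}(\Box_k)$, and let $\Pi^q_{k,\lambda}$ be its part in degree $q$.

### 1.1 Previous results

In arbitrary codimension, the best results I know are those of Hsiao and Yang [HY], all for $q=0$. They prove convergence of the rescaled kernel to the model kernel in three cases:

* for $\Pi^0_{k,\lambda_k}$, in distributions, if $k^{3/4+\delta}\le\lambda_k=o(k)$;
* for the Szegő projector $\Pi^0_{k,0}$, in distributions, under a local spectral gap of size $k^{3/4+\delta}$ (size $k^\delta$ at strongly pseudoconvex points when $m=1$);
* for partial Szegő projectors, in $C^\infty$, if $X$ is compact with a transversal CR $\mathbb R^m$-action and $L$ is positive.

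For $m=1$ and under condition $Y(q)$, Hsiao and Marinescu [HM1] proved Morse inequalities by scaling. In the same setting, Hsiao [H] obtained microlocal expansions of $\Pi^q_{k,k^{-N}}$ on the non-degenerate part of the characteristic set. Polynomially small windows on complex manifolds are treated in [HM2]. Exponentially small singular values of $\bar\partial$ on compact Riemann surfaces are counted in [HSV].

### 1.2 The model

Write $x=(z,t)\in\mathbb C^n\times\mathbb R^m$. Give $z,\bar z$ weight 1 and $t$ weight 2. The symbol $O_w(r)$ denotes a smooth function whose Taylor series at $0$ has only terms of weight at least $r$. For a Hermitian matrix $A$, put $A[z]=\sum A_{js}z_s\bar z_j$ and $|A|=(A^2)^{1/2}$.

An *adapted chart* at $p\in X$ consists of coordinates $x$ on a neighbourhood $U$, centred at $p$, an orthonormal frame $\bar Z_j$ of $T^{0,1}X$, and a unit frame $\mathbf e$ of $L$. Writing $\bar\partial_b\mathbf e=\alpha\otimes\mathbf e$, we require
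$$
\bar Z_j(p)=\partial_{\bar z_j},\qquad \bar Z_jt_\ell=i(\Lambda_\ell z)_j+O_w(2),\qquad \alpha(\bar Z_j)=(Bz)_j+O_w(2), \tag{1}
$$
with Hermitian matrices $\Lambda_\ell$ (the Levi form) and $B$. Such charts always exist, and they include those of [HY]; see §2.

Put $M(\eta)=B-\sum\eta_\ell\Lambda_\ell$ for $\eta\in\mathbb R^m$. Let $\Omega=\{\det M\ne0\}$, and let $\Omega_q\subset\Omega$ be the set where $M$ has exactly $q$ negative eigenvalues.

Let $\mathcal H$ be the space of forms $\sum u_I\,d\bar z^I$ with $u_I\in L^2(\mathbb C^n\times\mathbb R^m,dx)$, the $d\bar z^I$ being orthonormal. Set
$$
d_0=\sum_jd\bar z_j\wedge\Big(\partial_{\bar z_j}+i\sum_\ell(\Lambda_\ell z)_j\partial_{t_\ell}+(Bz)_j\Big),\qquad D_0=d_0+d_0^*,\qquad \Delta_0=D_0^2 .
$$
Let $S$ be the orthogonal projection onto $\mathcal N=\{u\in\mathcal H:D_0u=0\text{ in distributions}\}$. By §3, $\mathcal N=\bigoplus\mathcal N^q$ is graded, and $S^q$ has the distribution kernel
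$$
S^q(x,x')=\frac{(2/\pi)^n}{(2\pi)^m}\int_{\Omega_q}e^{i\eta\cdot(t-t')-|M(\eta)|[z-z']+2i\operatorname{Im}\langle M(\eta)z,z'\rangle}\,|\det M(\eta)|\,\pi_\eta\,d\eta. \tag{2}
$$
Here $\pi_\eta$ projects onto the top exterior power of the negative eigenspace of $M(\eta)$, with $d\bar z_j$ identified with the $j$-th basis vector.

Put $\epsilon=k^{-1/2}$, $F_\epsilon(z,t)=(\epsilon z,\epsilon^2t)$ and $d\mathrm{vol}=V\,dx$. Let $\omega^j$ be the frame dual to $\bar Z_j$. Define a contraction $J_k:\mathcal H\to\mathcal H_k$ by
$$
J_ku=\epsilon^{-n-m}\,1_U\,V^{-1/2}\sum_I(u_I\circ F_\epsilon^{-1})\,\omega^I\otimes\mathbf e^k .
$$
The *rescaled kernel* of an operator $P_k$ on $\mathcal H_k$ is the kernel of $J_k^*P_kJ_k$. For uniformly bounded $P_k$, we write **$P_k\to P$ at $p$** if
$$
\|P_kJ_ku-J_kPu\|\to0\qquad\text{for all }u\in\mathcal H. \tag{3}
$$
This notion is stable under products. For orthogonal projections $P_k,P$, it is equivalent to the convergence of rescaled kernels in distributions used in [HY]. Indeed, the latter means $J_k^*P_kJ_k\to P$ weakly, and expanding the square in (3) gives the equivalence.

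### 1.3 New results

We call $X$ *locally embeddable* if near each point it has $n+m$ smooth CR functions with independent differentials. This holds for CR submanifolds of complex manifolds, for real-analytic CR manifolds, and in the presence of a transversal CR $\mathbb R^m$-action [BRT].

**Theorem 1.** *Fix $n,m\ge1$, a degree $0\le q\le n$, and a sequence $\lambda_k\ge0$.*

*(a) The convergence $\Pi^q_{k,\lambda_k}\to S^q$ holds for all $X$ and $L$, at every point and in every adapted chart, if and only if*
$$
\lambda_k=o(k),\quad\text{and for some }N,\ \ \lambda_k\ge k^{-N}\text{ for all large }k. \tag{P}
$$

*(b) It holds in the same sense for all locally embeddable $X$ if and only if*
$$
\lambda_k=o(k),\quad\text{and for every }c>0,\ \ \lambda_k\ge e^{-ck}\text{ for all large }k. \tag{E}
$$

*In both parts, necessity is witnessed by a compact $X$ with $L$ trivial as a CR bundle.*

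The gap needed for the Szegő projector drops in the same way.

**Theorem 2.** *Suppose that $\gamma_k\|(1-\Pi^q_{k,0})f\|^2\le(\Box_kf,f)$ for all smooth $(0,q)$-forms $f$ with compact support in a fixed neighbourhood of $p$. Then $\Pi^q_{k,0}\to S^q$ at $p$ in each of the following cases:*

*(i) $\gamma_k\ge k^{-N}$ for some $N$;*

*(ii) $q=0$, $X$ is locally embeddable, and $\gamma_k\ge e^{-o(k)}$.*

For the next statement, let $\hat u(z,\eta)$ be the unitary Fourier transform in $t$. For compact $K\subset\Omega$, let $\mathcal G_K$ consist of the forms with
$$
\hat u(z,\eta)=P(z,\eta)\,e^{-|M(\eta)|[z]},
$$
where $P$ is a form-valued polynomial in $z,\bar z$ whose coefficients are smooth in $\eta$ and supported in $K$. Put $\mathcal G=\bigcup_K\mathcal G_K$. Let $c_K>0$ be the minimum over $K$ of the least eigenvalue of $|M|$.

**Theorem 3.** *There are degree-preserving linear maps $S_j:\mathcal G\to\mathcal G$, with $S_0=S$, such that for $u\in\mathcal G_K$ and all $N,N_0$,*
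$$
\Big\|\Pi_{k,\lambda}J_ku-\sum_{j<N}k^{-j/2}J_kS_ju\Big\|=O(k^{-N/2})\quad\text{uniformly for }k^{-N_0}\le\lambda\le c_Kk/2 .
$$

Condition $Y(q)$ holds at $p$ if, for each $\xi\in\mathbb R^m\setminus0$, the matrix $\xi\cdot\Lambda$ has at least $q+1$ negative or at least $n-q+1$ positive eigenvalues.

**Theorem 4.** *Suppose $\lambda_k=o(k)$ and $\Pi^q_{k,\lambda_k}\to S^q$ at $p$, as in Theorem 1 or 2.*

*(a) If $Y(q)$ holds at $p$, the rescaled kernels converge to (2) in $C^\infty_{\rm loc}$.*

*(b) If $q=0$ and $\Omega_0\ne\emptyset$, then $Y(0)$ is also necessary for $C^\infty_{\rm loc}$ convergence.*

*(c) Let $\mathbb R^m$ act on $(X,L)$ by CR automorphisms, transversally, preserving the metrics and the density. Let $Y_\ell$ be the generators, and put $T_k=-iY/k$. Suppose that the chart has invariant frames and that $Y_\ell=\partial_{t_\ell}$. Let $\Sigma\subset\mathbb R^m$ be a bounded Borel set whose boundary has measure zero. Then the rescaled kernel of $1_\Sigma(T_k)\Pi^q_{k,\lambda_k}$ converges in $C^\infty_{\rm loc}$ to (2), with $\Omega_q$ replaced by $\Omega_q\cap\Sigma$.*

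Part (c) needs neither $Y(q)$, compactness, nor positivity. The third result of [HY] is the case $q=0$, $\Sigma=[-\delta,\delta]^m$, $\lambda_k=1$, since their hypotheses give a gap of order $k$ on the range of $1_\Sigma(T_k)$ [HY, §7.4].

**Corollary 5.** *If $X$ is compact, $Y(q)$ holds everywhere and (P) holds, then*
$$
\lim_{k\to\infty}k^{-n-m}\operatorname{rank}\Pi^q_{k,\lambda_k}=\int_X\varrho_q\,d\mathrm{vol},\qquad \varrho_q(p)=\frac{(2/\pi)^n}{(2\pi)^mV(0)}\int_{\Omega_q}|\det M(\eta)|\,d\eta .
$$
*For locally embeddable $X$, (E) suffices.*

In particular, this integral bounds $\limsup k^{-n-m}\dim\ker\Box_k^{(q)}$. This extends the weak Morse inequalities of [HM1] to all codimensions.

**Sources of ideas.** The scaling is that of [HM1, HY]. Testing on rapidly decreasing model solutions appears in Dall'Ara–Lamel [DL]. The formal resolvent follows Ma–Marinescu [MM], and the use of neighbouring form degrees is in the spirit of Berman–Sjöstrand [BS]. The flat perturbation in §6.2 is inspired by Nirenberg's example [N].

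## 2. Rescaling

**Existence of adapted charts.** Start with any orthonormal frame, and choose coordinates with $\bar Z_j(p)=\partial_{\bar z_j}$. Then
$$\bar Z_jt_\ell=(A_\ell z+C_\ell\bar z)_j+O_w(2).$$
Involutivity gives $[\bar Z_j,\bar Z_s]t_\ell(p)=0$, so $C_\ell$ is symmetric.

For $H$ Hermitian and $C$ symmetric, the real quadratic form $Q=H[z]+\operatorname{Re}(\bar z^TC\bar z)$ satisfies $\partial_{\bar z_j}Q=(Hz+C\bar z)_j$. Subtracting such a form from $t_\ell$ removes $C_\ell$ and the Hermitian part of $A_\ell$.

Replacing $\mathbf e$ by $e^{i\theta}\mathbf e$ adds $i\bar\partial_b\theta$ to $\alpha$. A real linear $\theta(z)$ makes $\alpha(p)=0$. Then $\alpha(\bar Z_j)=(Az+C\bar z)_j+O_w(2)$, with $C$ symmetric because $\bar\partial_b\alpha=0$. A real quadratic $\theta(z)$ removes $C$ and the anti-Hermitian part of $A$. This gives (1).

Locally, this construction depends smoothly on $p$. The corrections involve only $z$, so they preserve the invariance required in Theorem 4(c).

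**Comparison with [HY].** In their coordinates and notation, take $\Lambda_\ell=(\lambda^\ell)^T$, $B=\frac12\mu^T$ and
$$\mathbf e=\exp\Big(\tfrac12\phi+i\operatorname{Im}R-\tfrac i2\sum\beta_\ell\Lambda_\ell[z]\Big)s.$$
Then (1) holds and $2M(\eta)=M_\eta^T$. Their rescaled kernel differs from ours by factors in $x$ and in $x'$ that converge in $C^\infty_{\rm loc}$ to nowhere vanishing functions.

**Expansion of the operator.** On $U$, in the frame $\mathbf e^k$,
$$V^{1/2}\bar\partial_kV^{-1/2}=\sum\omega^j\wedge(\bar Z_j+k\alpha(\bar Z_j))+A(x),$$
where $A$ is a smooth matrix independent of $k$. Hence on $F_\epsilon^{-1}U$ the operator $d^\epsilon=\epsilon J_k^*\bar\partial_kJ_k$ is
$$
d^\epsilon=\sum_jd\bar z_j\wedge\big(\epsilon F_\epsilon^*\bar Z_j+\epsilon^{-1}\alpha(\bar Z_j)\circ F_\epsilon\big)+\epsilon A\circ F_\epsilon .
$$
By (1) and Taylor's formula, $d^\epsilon$ has an expansion $\mathbf d=\sum_{j\ge0}\epsilon^jd_j$ in operators with polynomial coefficients, beginning with the model $d_0$. Let $U'\Subset U$. On $F_\epsilon^{-1}U'$, each derivative of each coefficient of $d^\epsilon-\sum_{j<N}\epsilon^jd_j$ is bounded by $\epsilon^N$ times a polynomial in $|x|$.

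Put $D^\epsilon=d^\epsilon+(d^\epsilon)^*$ and $\mathbf\Delta=(\mathbf d+\mathbf d^*)^2=\sum\epsilon^j\Delta_j$, using formal adjoints. Since $(d^\epsilon)^2=0$, we have $\mathbf d^2=(\mathbf d^*)^2=0$. So $\mathbf\Delta$ preserves degree and commutes with $\mathbf d$ and $\mathbf d^*$.

Let $\chi\in C_c^\infty(U;[0,1])$ equal 1 near $p$. For a Schwartz form $u$ we have $\chi J_ku=J_ku+O(\epsilon^\infty)$, and
$$
\begin{aligned}
\epsilon\mathcal D_k\chi J_ku&=\sum_{j<N}\epsilon^j\chi J_k(d_j+d_j^*)u+O(\epsilon^N),\\
\epsilon^2\Box_k\chi J_ku&=\sum_{j<N}\epsilon^j\chi J_k\Delta_ju+O(\epsilon^N).
\end{aligned}\tag{4}
$$
These hold in $\mathcal H_k$, uniformly on bounded subsets of Schwartz space. Indeed, the rapid decay of $u$ absorbs the polynomial factors, and derivatives of $\chi\circ F_\epsilon$ are supported where $|x|\ge c/\epsilon$.

## 3. Analysis of the model

After Fourier transform in $t$, the operator $d_0$ becomes
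$$d_0(\eta)=e^{-M(\eta)[z]}\,\bar\partial\,e^{M(\eta)[z]}.$$
Fix $\eta$ and choose unitary coordinates in which $M(\eta)=\operatorname{diag}(\mu_j)$. Put $a_j=\partial_{\bar z_j}+\mu_jz_j$, so that $[a_j,a_s^*]=2\mu_j\delta_{js}$. On the coefficient of $d\bar z^I$,
$$
\Delta_0(\eta)=\sum_{j\notin I}a_j^*a_j+\sum_{j\in I}a_ja_j^*. \tag{5}
$$

A form $u\in\mathcal H$ lies in $\mathcal N$ exactly when $D_0(\eta)\hat u(\cdot,\eta)=0$ for almost every $\eta$. To see this, test $\hat u$ against products $f(z)a(\eta)$, with $f$ in a countable dense set of test forms.

Suppose $f\in L^2(\mathbb C^n)$ and $D_0(\eta)f=0$. Then $f$ is smooth by ellipticity. Apply the quadratic form of (5) to $f$ times a cutoff at radius $R$, and let $R\to\infty$. This gives $a_jf_I=0$ for $j\notin I$ and $a_j^*f_I=0$ for $j\in I$. Thus
$$
f_I=G_I\exp\Big(\sum_{j\in I}\mu_j|z_j|^2-\sum_{j\notin I}\mu_j|z_j|^2\Big),
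$$
where $G_I$ is antiholomorphic in the variables indexed by $I$ and holomorphic in the others.

Monomials are orthogonal on polydiscs. So $f_I\in L^2$ forces $f_I=0$ unless $\mu_j<0$ for $j\in I$ and $\mu_j>0$ for $j\notin I$. In that case the solutions form a Fock space, whose reproducing kernel gives (2).

**Lemma 6.**

*(i) $\mathcal G_K$ consists of Schwartz forms. It is preserved by all differential operators with polynomial coefficients.*

*(ii) For $0<|\tau|<2c_K$, the operator $\tau-\Delta_0$ has an inverse $R(\tau)$ on $\mathcal G_K$. It depends holomorphically on $\tau$, and its residue at $0$ is $S$. If $K\subset\Omega_r$, it is also holomorphic at $0$ on forms of degree different from $r$.*

*(iii) $\mathcal G\cap\mathcal N^q$ is dense in $\mathcal N^q$.*

*Proof.* (i) The matrix $|M|$ is smooth and positive on $\Omega$. The Fourier transform turns $t$ and $\partial_t$ into $i\partial_\eta$ and $i\eta$, and these preserve supports in $\eta$.

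(ii) Put $\mu_j^\pm=\max(\pm\mu_j,0)$. By (5), on the coefficient of $d\bar z^I$,
$$
e^{|M|[z]}\Delta_0(\eta)e^{-|M|[z]}=\sum_j\big(-\partial_{z_j}\partial_{\bar z_j}+2\mu_j^-z_j\partial_{z_j}+2\mu_j^+\bar z_j\partial_{\bar z_j}\big)+2\sum_{j\in I}\mu_j^++2\sum_{j\notin I}\mu_j^-. \tag{6}
$$
This operator preserves the finite-dimensional space of polynomials of degree at most any given integer. In the original coordinates it is a matrix depending smoothly on $\eta\in\Omega$. It is diagonalizable, being symmetric for the Gaussian inner product.

By (6) it is triangular on monomials. Its nonzero eigenvalues are therefore at least $2\min|\mu_j|$, and $0$ occurs only for $I=\{j:\mu_j<0\}$. The resolvents of these matrices define $R(\tau)$, holomorphically with all $\eta$-derivatives.

The residue is the projection onto $\ker\Delta_0\cap\mathcal G_K$ along $\Delta_0\mathcal G_K$. The first space lies in $\mathcal N$ and the second in $\mathcal N^\perp$, so the residue is $S$.

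(iii) If $\Omega=\emptyset$, then $\mathcal N=0$. Otherwise $\Omega$ has full measure, because $\det M$ is a polynomial. Then $\mathcal G$ is dense in $\mathcal H$ by completeness of the Hermite functions, and $S^q\mathcal G\subset\mathcal G$ by (ii). ∎

## 4. Polynomially small windows

**Lemma 7.** *Let $0\le\lambda_k=o(k)$. Then $\Pi^q_{k,\lambda_k}\to S^q$ at $p$, provided that*
$$
(1-\Pi_{k,\lambda_k})J_kh\to0\qquad\text{for all }h\in\mathcal G\cap\mathcal N^q. \tag{7}
$$

*Proof.* By Lemma 6(iii), condition (7) gives (3) on $\mathcal N^q$. For $\varphi\in C_c^\infty$, (4) gives
$$
\|\Pi_{k,\lambda_k}J_kD_0\varphi\|\le\|\Pi_{k,\lambda_k}\epsilon\mathcal D_k\chi J_k\varphi\|+O(\epsilon)\le(\lambda_k/k)^{1/2}\|\varphi\|+O(\epsilon)\to0 .
$$
The forms $D_0\varphi$ are dense in $\mathcal N^\perp$ by the definition of $\mathcal N$. ∎

**Proof of Theorem 3.** The sets $K\cap\Omega_r$ are compact and disjoint, so we may assume $K\subset\Omega_r$. By Lemma 6, $\tau-\mathbf\Delta$ is invertible on $\mathcal G_K[[\epsilon]]$ for $0<|\tau|<2c_K$. Explicitly,
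$$
(\tau-\mathbf\Delta)^{-1}u=\sum_j\epsilon^jv_j(\tau),\qquad v_0=R(\tau)u,\qquad v_j=R(\tau)\sum_{i=1}^j\Delta_iv_{j-i}.
$$
Define
$$S_ju=\frac1{2\pi i}\oint_{|\tau|=c_K}v_j(\tau)\,d\tau,\qquad \mathbf S=\sum\epsilon^jS_j.$$
Then $S_0=S$, and $\mathbf S$ commutes with $\mathbf d$ and $\mathbf d^*$.

If $u$ has degree different from $r$, every $v_j$ is holomorphic at $0$, so $\mathbf Su=0$. If $u$ has degree $r$, it follows that $\mathbf d\mathbf Su=\mathbf S\mathbf du=0$, and likewise $\mathbf d^*\mathbf Su=0$. Hence $(\mathbf d+\mathbf d^*)\mathbf S=0$. Putting $s_N=\sum_{j<N}\epsilon^jS_ju$, we obtain from (4)
$$
\|\epsilon\mathcal D_k\chi J_ks_N\|=O(\epsilon^N). \tag{8}
$$
Write $\Pi=\Pi_{k,\lambda}$. Since $\lambda\ge k^{-N_0}$, the spectral theorem gives
$$
\|(1-\Pi)\chi J_ks_N\|\le\lambda^{-1/2}\|\mathcal D_k\chi J_ks_N\|=O(\epsilon^{N-N_0-1}). \tag{9}
$$

Again by (4), uniformly on $|\tau|=c_K$,
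$$
(\tau-\epsilon^2\Box_k)\,\chi J_k\sum_{j<N}\epsilon^jv_j(\tau)=\chi J_ku+O(\epsilon^N).
$$
On the range of $\Pi$, the spectrum of $\epsilon^2\Box_k$ lies in $[0,c_K/2]$. Its resolvent there has norm at most $2/c_K$ on the circle. Apply $\Pi$, then this resolvent, and integrate over the circle. The result is
$$\Pi\chi J_ks_N=\Pi\chi J_ku+O(\epsilon^N).$$
With (9), this gives $\Pi J_ku=J_ks_N+O(\epsilon^{N-N_0-1})$. As $N$ is arbitrary, the theorem follows. ∎

**Sufficiency in Theorem 1(a).** For $h\in\mathcal G\cap\mathcal N^q$ we have $S_0h=h$. Under (P), Theorem 3 with $N=1$ gives (7). ∎

**Proof of Theorem 2(i).** Take $u=h\in\mathcal G\cap\mathcal N^q$, and take $\chi$ supported where the gap inequality holds. By (8) with $N$ large, $(1-\Pi_{k,0})\chi J_ks_N\to0$. Since $\chi J_ks_N-J_kh\to0$, condition (7) holds with $\lambda_k=0$. ∎

## 5. Subexponentially small windows

Assume that $X$ is locally embeddable, and fix $h\in\mathcal G_K\cap\mathcal N^q$. Then $d_0h=d_0^*h=0$. The metrics are only smooth, so we do not try to sum the series of §4. Instead we approximate $J_kh$ by an almost closed form and, separately, by an almost co-closed form.

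**Step 1: normalized CR functions.** The differentials at $p$ of CR functions span the annihilator of $T_p^{0,1}X$. So there are CR functions $\zeta_j=z_j+O(|x|^2)$ and $w_\ell=t_\ell+O(|x|^2)$.

Write $w_\ell=t_\ell+Q_\ell(z,\bar z)+O_w(3)$ with $Q_\ell$ quadratic. By (1), $\partial_{\bar z_j}Q_\ell=-i(\Lambda_\ell z)_j$. After subtracting a holomorphic quadratic polynomial in $\zeta$, we have
$$w_\ell=t_\ell-i\Lambda_\ell[z]+O_w(3).$$

Let $\sigma=e^{-\rho}\mathbf e$ be a CR frame of $L$, so that $\bar\partial_b\rho=\alpha$. We may subtract from $\rho$ any holomorphic polynomial in $(\zeta,w)$. As $\alpha(p)=0$, we can first arrange $\rho=O(|x|^2)$. The preceding argument then gives
$$\rho=B[z]+O_w(3).$$

**Step 2: an almost closed form.** This step uses only $h\in\mathcal G_K$ and $d_0h=0$. Write $\hat h=Pe^{-|M|[z]}$. Then $Pe^{(M-|M|)[z]}$ is $\bar\partial$-closed on $\mathbb C^n$ for each $\eta$. For a constant $C_0>0$, put
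$$
\Phi(x,\eta)=i\eta\cdot w-C_0\sum_\ell w_\ell^2+(M(\eta)-|M(\eta)|)[\zeta]-\rho,
$$
$$
f_k=\frac{k^{(n+m)/2}}{(2\pi)^{m/2}V(0)^{1/2}}\int e^{k\Phi(x,\eta)}\sum_IP_I(\sqrt k\,\zeta,\eta)\,(\bar\partial_b\bar\zeta)^I\,d\eta\otimes\mathbf e^k .
$$
For each $\eta$, the integrand is a CR function times $\sigma^k$ times the pull-back of a $\bar\partial$-closed form by the CR map $\sqrt k\,\zeta$. Hence $\bar\partial_bf_k=0$.

By Step 1, $\Phi=i\eta\cdot t+\Psi$, where
$$
\Psi=-|M(\eta)|[z]-C_0\sum w_\ell^2+O(|z|^3+|z||t|+|t|^2).
$$
The remainder is independent of $C_0$, and its $\eta$-derivatives obey the same bound. Also $\sum w_\ell^2=|t|^2+O(|x|^3)$. Choose $C_0$ large, and then shrink the neighbourhood of $p$. For $\eta\in K$ we obtain
$$\operatorname{Re}\Psi\le-2c|x|^2,\qquad \partial_\eta^a\Psi=O(|x|^2),$$
with $c>0$. Integrating by parts in $\eta$ against $e^{ik\eta\cdot t}$ gives, for every $N$,
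$$
|f_k(x)|\le C_N\,k^{(n+m)/2}(1+k|t|)^{-N}e^{-ck|x|^2}. \tag{10}
$$

Take $\chi$ supported in this neighbourhood. Since $k\Psi(F_\epsilon x,\eta)\to-|M(\eta)|[z]$, the forms $J_k^*(\chi f_k)$ converge pointwise to $h$. By (10) they are dominated by $C_N(1+|t|)^{-N}e^{-c|z|^2}$. Moreover $\bar\partial_k(\chi f_k)=\bar\partial_b\chi\wedge f_k$ is supported away from $p$. Thus, for some $c'>0$,
$$
\|\chi f_k-J_kh\|\to0,\qquad\|\bar\partial_k(\chi f_k)\|=O(e^{-c'k}). \tag{11}
$$

**Step 3: an almost co-closed form.** Let $\Theta=d\zeta_1\wedge\dots\wedge d\zeta_n\wedge dw_1\wedge\dots\wedge dw_m$. This form is closed, and its wedge product with any covector annihilating $T^{0,1}X$ is zero. Orient the chart. The identity
$$
\langle f,\star g\rangle\,d\mathrm{vol}=\Theta\wedge f\wedge g
$$
defines, near $p$, an antilinear isomorphism $\star$ from $L^{-k}$-valued $(0,n-q)$-forms to $L^k$-valued $(0,q)$-forms. In the frames $\mathbf e^{\mp k}$ it is independent of $k$. Stokes' theorem gives $\bar\partial_k^*\star=\pm\star\bar\partial_{-k}$.

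Rescaling and letting $k\to\infty$ gives $d_0^*\star_0=\pm\star_0d_0'$. Here $\star_0$ is the value of $\star$ at $p$, and $d_0'$ is the model operator of $L^{-1}$, whose matrix is $M'(\eta)=-M(-\eta)$.

Complex conjugation replaces $\eta$ by $-\eta$. So $h'=\star_0^{-1}h$ belongs to the class $\mathcal G_{-K}$ of $L^{-1}$, and $d_0'h'=0$. Apply Step 2 to $h'$ and $L^{-1}$, and then apply $\star$. We obtain compactly supported smooth forms $g_k$ with
$$
\|g_k-J_kh\|\to0,\qquad\|\bar\partial_k^*g_k\|=O(e^{-c'k}), \tag{12}
$$
after decreasing $c'$ if necessary.

**Step 4: combining the two.** Let $P'$ and $P''$ be the orthogonal projections onto $(\ker\bar\partial_k)^\perp$ and $(\ker\bar\partial_k^*)^\perp$. Since $\bar\partial_k^2=0$, these spaces lie in $\ker\bar\partial_k^*$ and $\ker\bar\partial_k$ respectively, and $1=P'+P''+\Pi_{k,0}$. Put
$$
h_k=P'(\chi f_k)+P''g_k+\Pi_{k,0}J_kh .
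$$
Then $h_k\in\operatorname{Dom}\mathcal D_k$ and $\mathcal D_kh_k=\bar\partial_k(\chi f_k)+\bar\partial_k^*g_k$. By (11) and (12), $h_k-J_kh\to0$. Under (E),
$$
\|(1-\Pi_{k,\lambda_k})h_k\|\le\lambda_k^{-1/2}\,O(e^{-c'k})\to0 .
$$
This proves (7), and hence sufficiency in Theorem 1(b).

For Theorem 2(ii), apply the gap inequality to $\chi f_k$. When $q=0$, its right side is $\|\bar\partial_k(\chi f_k)\|^2$. So (11) gives (7) with $\lambda_k=0$. ∎

## 6. Necessity in Theorem 1

Let $X_0$ be the product of a compact quotient of the three-dimensional Heisenberg group, a complex torus of dimension $n-1$, and a real torus of dimension $m-1$. Let $p$ be the origin. Use the density $dx$ and the orthonormal frame
$$\bar Z_1=\partial_{\bar z_1}+iz_1\partial_{t_1},\qquad \bar Z_j=\partial_{\bar z_j}\quad(j\ge2).$$

Choose $I\subset\{2,\dots,n\}$ with $|I|=\min(q,n-1)$. For $j\ge2$, put $\nu_j=-1$ if $j\in I$ and $\nu_j=1$ otherwise. Let $L$ be trivial with $|1|^2=e^{-2\phi}$, where $\phi$ is a function on the complex torus equal to $\sum_{j\ge2}\nu_j|z_j|^2$ near $0$. With $\mathbf e=e^\phi\cdot1$, we get
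$$M(\eta)=\operatorname{diag}(-\eta_1,\nu_2,\dots,\nu_n).$$

Take a nonzero $a\in C_c^\infty((0,\infty))$ with $a\ge0$, and put
$$
\psi(z_1,t_1)=\int a(s)e^{-ist_1-s|z_1|^2}ds,\qquad G=\exp\Big(-\sum_{j\ge2}|z_j|^2-\sum_{\ell\ge2}t_\ell^2\Big).
$$
Since $\bar Z_1\psi=0$, the Schwartz forms
$$
h_0=\psi G\,d\bar z^I,\qquad h_1=\bar\psi G\,d\bar z_1\wedge d\bar z^I
$$
both belong to $\mathcal N$. One of them has degree $q$.

### 6.1 The condition $\lambda_k=o(k)$

Suppose $\lambda_k\ge ck$ along a subsequence, with $c>0$. Choose $a$ supported in $(0,c/8)$. Put $u=\bar\psi G\,d\bar z^I$ if $q<n$, and $u=\psi G\,d\bar z_1\wedge d\bar z^I$ if $q=n$.

This form has degree $q$, and (6) gives $\Delta_0(\eta)\hat u=2|\eta_1|\hat u$. Hence $Su=0$ and $\|D_0u\|^2\le\frac c4\|u\|^2$. By (4), along the subsequence,
$$\|(1-\Pi_{k,\lambda_k})J_ku\|\le\tfrac12\|u\|+o(1).$$
So (3) fails on $X_0$, which is locally embeddable.

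### 6.2 The polynomial lower bound

Suppose that for every $N$ we have $\lambda_k<k^{-N}$ for infinitely many $k$. We perturb the CR structure so as to couple $h_0$ to $h_1$.

Replace $\bar Z_1$ by $\bar Z_1+b(z_1,t_1)\partial_{t_1}$, where $b$ is smooth, supported near $0$, and flat at $0$. The new field still commutes with $\bar Z_2,\dots,\bar Z_n$, so we obtain a CR structure. Declare the new frame orthonormal, and keep the density and the weighted trivial bundle. The chart remains adapted, with the same model, and
$$
D^\epsilon=D_0+W[\epsilon^{-1}b\circ F_\epsilon],\qquad W[g]:=g\,d\bar z_1\wedge\partial_{t_1}+(g\,d\bar z_1\wedge\partial_{t_1})^* .
$$

We have $(W[g]h_0,h_1)=C\int g\,\psi\,\partial_{t_1}\psi$ with $C>0$, and $\psi\,\partial_{t_1}\psi$ is nonzero at the origin. So we can fix $g\in C_c^\infty((\mathbb C\times\mathbb R)\setminus0)$ for which this pairing is nonzero.

Let $v$ be whichever of $h_0,h_1$ does not have degree $q$, and put $u=W[g]v$. Then $u$ has pure degree $q$. Since $W[g]$ is symmetric, $S^qu\ne0$ in either case.

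Put $v_\epsilon=(\chi\circ F_\epsilon)v$. We choose integers $4\le k_2<k_3<\cdots$ and set
$$
\epsilon_j=k_j^{-1/2},\qquad b_j=\epsilon_j^{\,j+1}\,g\circ F_{\epsilon_j}^{-1},\qquad b=\sum_{j\ge2}b_j .
$$
Given the earlier choices, write $b_{<j}=\sum_{i<j}b_i$. Take $k_j$ so that $b_j$ is supported in the chart and:

1. $\lambda_{k_j}\le k_j^{-j}$;
2. $\big\|(D_0+W[\epsilon_j^{-1}b_{<j}\circ F_{\epsilon_j}])v_{\epsilon_j}\big\|\le\epsilon_j^{\,j+1}$;
3. $\big\|W[\epsilon_i^{-1}b_j\circ F_{\epsilon_i}]v_{\epsilon_i}\big\|\le2^{-j}\epsilon_i^{\,i+1}$ for all $2\le i<j$.

Condition 1 holds for infinitely many choices, by hypothesis. Condition 2 holds for all large $k_j$: we have $D_0v=0$, the form $v$ is Schwartz, and $b_{<j}$ vanishes near $0$, so its left side is $O(\epsilon_j^\infty)$. Condition 3 holds for all large $k_j$ because $\|b_j\|_{C^1}=O(\epsilon_j^{\,j-1})$.

Since $\|b_j\|_{C^r}\le C_r\epsilon_j^{\,j+1-2r}$ and $\epsilon_j\le\frac12$, the series for $b$ converges in $C^\infty$. Each term vanishes near $0$, so $b$ is flat there.

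For the resulting CR structure, conditions 2 and 3 give, in $L^2$,
$$
D^{\epsilon_j}v_{\epsilon_j}=\epsilon_j^{\,j}\,W[g]v_{\epsilon_j}+O(\epsilon_j^{\,j+1})=\epsilon_j^{\,j}\,(u+o(1)).
$$
On the other hand, for $k=k_j$, condition 1 gives
$$
\|\Pi_{k,\lambda_k}J_kD^{\epsilon_j}v_{\epsilon_j}\|=\|\Pi_{k,\lambda_k}\epsilon_j\mathcal D_k\chi J_kv\|\le(\lambda_k/k)^{1/2}\|v\|\le\epsilon_j^{\,j+1}\|v\| .
$$
Dividing by $\epsilon_j^{\,j}$ shows that $\Pi^q_{k_j,\lambda_{k_j}}J_{k_j}u\to0$. Since $S^qu\ne0$, (3) fails. This completes the proof of Theorem 1(a).

### 6.3 The subexponential lower bound

Suppose $\lambda_k\le e^{-ck}$ along a subsequence, with $c>0$. Let $\mathbb T=\mathbb C^n/\pi\mathbb Z[i]^n$, and let $X=\mathbb T\times(\mathbb R/\mathbb Z)^m$ be the flat, Levi-flat product. Let $L$ be trivial with weight $e^{-2\phi}$, where
$$\phi=\sum_j\nu_j\big(\sin^2\operatorname{Re}z_j+\sin^2\operatorname{Im}z_j\big).$$
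Choose the $\nu_j\ne0$ so that exactly $q$ are negative and $\|\phi\|_\infty\le c/8$. All these data are real-analytic.

On $\mathbb T$, in unweighted norms and all degrees, we have $\operatorname{dist}(f,\ker\bar\partial)\le C\|\bar\partial f\|$. With the weight $e^{-2k\phi}$, the same inequality holds with constant $Ce^{ck/4}$. The operator $\Box_k$ acts only in the variable $z$, so its nonzero spectrum is at least $C^{-2}e^{-ck/2}$.

For large $k$ in the subsequence, it follows that $\Pi^q_{k,\lambda_k}=P_k\otimes1$, where
$$\operatorname{rank}P_k=\dim H^{0,q}(\mathbb T)=\binom nq=:r.$$

Here $M(\eta)=\operatorname{diag}(\nu_j)$, so $\mathcal N^q=\mathcal F\otimes L^2(\mathbb R^m)$ with $\mathcal F$ an infinite-dimensional Fock space. Take orthonormal $f_0,\dots,f_r\in\mathcal F$ and a unit vector $g\in L^2(\mathbb R^m)$. In a product chart,
$$\sum_{i=0}^r\|\Pi^q_{k,\lambda_k}J_k(f_i\otimes g)\|^2\le\operatorname{rank}P_k=r.$$
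Convergence (3) would force this sum to tend to $r+1$. This completes the proof of Theorem 1(b). ∎

## 7. Smooth convergence

Let $P_k$ be orthogonal projections with $P_k\to P$ at $p$. Suppose that for each ball $\mathcal B$, all large $k$, and all multi-indices $a$,
$$
\sup_{\mathcal B}|\partial^aJ_k^*f|\le C_{a,\mathcal B}\|f\|\qquad(f\in\operatorname{ran}P_k). \tag{13}
$$
If $(f_i)$ is an orthonormal basis of the range, then $\sum_i|\partial^aJ_k^*f_i|^2\le C'_{a,\mathcal B}$ on $\mathcal B$. By Cauchy–Schwarz, the rescaled kernels $\sum_iJ_k^*f_i(x)\,(J_k^*f_i(x'))^*$ are bounded in $C^\infty(\mathcal B\times\mathcal B)$. They converge in distributions, and hence in $C^\infty_{\rm loc}$. So it suffices to prove (13).

**Proof of Theorem 4(a).** We use the classical subelliptic estimate, valid in arbitrary codimension [Sh, SW]. If $Y(q)$ holds at $p$, then smooth $(0,q)$-forms $f$ supported near $p$ satisfy
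$$
\|f\|_{1/2}\le C\big(\|\bar\partial_bf\|+\|\bar\partial_b^*f\|+\|f\|\big), \tag{14}
$$
where $\|\cdot\|_s$ is the Sobolev norm. In particular, $\Box_k$ is hypoelliptic near $p$ in degree $q$ [KN].

We first make (14) uniform under rescaling. Let $u\in C_c^\infty(\mathcal B)$ have degree $q$, and write $J_ku=f\otimes\mathbf e^k$. The coefficients of $\epsilon^{-1}\alpha\circ F_\epsilon$ are bounded on $\mathcal B$, so (14) gives
$$
\big\||\partial_t|^{1/2}u\big\|\le C\epsilon\|f\|_{1/2}\le C(\|D^\epsilon u\|+\|u\|).
$$

On $\mathcal B$ we have
$$D^\epsilon=\bar\partial_z+\bar\partial_z^*+O(\epsilon)\nabla_z+O(1)\nabla_t+O(1),$$
with bounds in $C^\infty$. Since $\bar\partial_z+\bar\partial_z^*$ is elliptic in $z$ with constant coefficients,
$$
\|\nabla_zu\|_{-1/2}\le C\big(\|D^\epsilon u\|+\epsilon\|\nabla_zu\|_{-1/2}+\|\nabla_tu\|_{-1/2}+\|u\|\big).
$$
Also $\|\nabla_tu\|_{-1/2}\le\||\partial_t|^{1/2}u\|$. For small $\epsilon$, we conclude that
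$$
\|u\|_{1/2}\le C_{\mathcal B}(\|D^\epsilon u\|+\|u\|). \tag{15}
$$

Next we apply the commutator argument of [KN]. Let $u$ be a smooth form of degree $q$. Take cutoffs $\theta,\theta'$ with $\theta'=1$ near $\operatorname{supp}\theta$, and put $Q=\theta\langle\partial_x\rangle^s\theta$. Since $Q$ is scalar, $[Q,D^\epsilon]$ and $[[Q,D^\epsilon],Q]$ have orders $s$ and $2s-1$, uniformly in $\epsilon$. Therefore
$$
\|D^\epsilon Qu\|^2=\operatorname{Re}(Q(D^\epsilon)^2u,Qu)+O\big(\|\theta'u\|_s^2+\|\theta'u\|_s\|D^\epsilon Qu\|\big).
$$
With (15) applied to $Qu$, this gives, for $\mathcal B\Subset\mathcal B'$,
$$\|u\|_{H^{s+1/2}(\mathcal B)}\le C\big(\|(D^\epsilon)^2u\|_{H^s(\mathcal B')}+\|u\|_{H^s(\mathcal B')}\big).$$
Iterating, we get
$$
\|u\|_{H^{r/2}(\mathcal B)}\le C\sum_{j\le r}\|(D^\epsilon)^{2j}u\|_{L^2(\mathcal B')}
$$
with $C$ independent of $\epsilon$.

Now take $u=J_k^*f$ with $f\in\operatorname{ran}\Pi^q_{k,\lambda_k}$. It is smooth on $\mathcal B'$ by subelliptic regularity, since $f$ lies in the domain of every power of $\Box_k$. Each term on the right is at most $\|(\epsilon^2\Box_k)^jf\|\le\|f\|$. Sobolev embedding gives (13). ∎

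**Proof of Theorem 4(b).** If $Y(0)$ fails, then $\xi\cdot\Lambda\ge0$ for some $\xi\ne0$. Thus $M(\eta-s\xi)\ge M(\eta)$ for $s\ge0$. So $\Omega_0$ contains a half-infinite tube on which $\det M$ is bounded below, and $\int_{\Omega_0}\det M=\infty$.

Let $u_r$ be a standard mollifier tending to $\delta_0$ as $r\to0$. By (2), $(S^0u_r,u_r)$ is the integral over $\Omega_0$ of a nonnegative function. That function tends pointwise to a positive multiple of $\det M$. By Fatou's lemma, $(S^0u_r,u_r)\to\infty$. Hence the kernel of $S^0$ is not bounded near the origin, and it cannot be a $C^\infty_{\rm loc}$ limit. ∎

**Proof of Theorem 4(c).** The unitary group $e^{is\cdot T_k}$ commutes with $\Box_k$. For compactly supported $u$, fixed $s$, and large $k$,
$$e^{is\cdot T_k}J_ku=J_k\big(u(z,t+s)\big).$$
By density, Fourier inversion and dominated convergence, $\varphi(T_k)\to\varphi(-i\partial_t)$ at $p$ for every $\varphi\in C_c^\infty(\mathbb R^m)$.

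Choose such functions with $0\le\varphi_-\le1_\Sigma\le\varphi_+\le1$. Then
$$\limsup_k\|(1_\Sigma-\varphi_-)(T_k)J_ku\|\le\|(\varphi_+-\varphi_-)(-i\partial_t)u\|.$$
The right side can be made arbitrarily small, since $\partial\Sigma$ has measure zero. Hence $1_\Sigma(T_k)\to1_\Sigma(-i\partial_t)$, and so
$$P_k:=1_\Sigma(T_k)\Pi^q_{k,\lambda_k}\to1_\Sigma(-i\partial_t)S^q\quad\text{at }p.$$

On the range of $P_k$, each power of $\epsilon^2\Box_k+|T_k|^2$ is bounded uniformly in $k$. After rescaling, this operator becomes $(D^\epsilon)^2-\sum\partial_{t_\ell}^2$. On each ball it is uniformly elliptic, with coefficients bounded in $C^\infty$. Interior elliptic estimates give (13). ∎

**Proof of Corollary 5.** Under $Y(q)$ the set $\Omega_q$ is bounded. Otherwise a limit of $M(\eta)/|\eta|$ would be a matrix $\xi\cdot\Lambda$, with $|\xi|=1$, having at most $q$ negative and at most $n-q$ positive eigenvalues.

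So (2) converges absolutely, and Theorems 1 and 4(a) give
$$k^{-n-m}\operatorname{tr}\Pi^q_{k,\lambda_k}(p,p)\to\varrho_q(p)\qquad\text{for every }p.$$
Adapted charts can be chosen locally to depend smoothly on $p$. The constants in the proof of (13) are then locally uniform in $p$, and hence uniform on the compact manifold $X$. Integrate over $X$ and apply dominated convergence. ∎
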